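\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,tikz}
\usepackage[margin=1.5in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{A Short Proof of the $(n,k,t)$-Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose an $n$-vertex graph has a $t$-clique among any $k$ of its vertices, and has as few edges as this allows. Baumann and Briggs showed that its components must be complete, and that the same holds when the independence number is prescribed. We prove their theorem directly, by writing the classes of a greedy coloring as the rows of an array and turning the columns into cliques. The proof needs no induction and does not assume Tur\'an's Theorem.
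\end{abstract}

\maketitle

\section{Introduction}

This note concerns the sparsest graphs in which every large set of vertices contains a clique of a given size. Graphs are finite and simple, and $n,k,t,r$ denote positive integers with $n\geq k\geq t$.

\begin{definition}
An \emph{$(n,k,t)$-graph} is an $n$-vertex graph in which any $k$ vertices include $t$ that are pairwise adjacent. It is \emph{minimum} if no $(n,k,t)$-graph has fewer edges.
\end{definition}

Hoffman, Johnson, and McDonald \cite{HJM} made two conjectures about these graphs. The Weak $(n,k,t)$-Conjecture says that the minimum is attained by a vertex-disjoint union of cliques, and the Strong $(n,k,t)$-Conjecture says that it is attained by nothing else. Baumann and Briggs settled both.

\begin{theorem}[\cite{BB}]\label{strong}
If $G$ is a minimum $(n,k,t)$-graph, then every component of $G$ is complete.
\end{theorem}

Their main theorem is stronger: the conclusion still holds when one minimizes only over graphs with a given independence number. We give a short, self-contained proof of that stronger statement (Theorem \ref{main}).

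The idea is to remove maximum independent sets one after another and stack them as the rows of an array. Making each column a clique preserves both the $(n,k,t)$ property and the independence number, and it does not increase the number of edges. Unless the graph was already a disjoint union of cliques, a good choice of the first row makes the number of edges drop.

\section{Previous Results}\label{previous}

For $t=2$, the defining condition forbids independent sets of size $k$. Tur\'an's Theorem \cite{Turan} then identifies the unique minimum graph as a disjoint union of $k-1$ cliques whose orders are as equal as possible. Noble, Johnson, Hoffman, and McDonald \cite{NJHM} proved Theorem \ref{strong} for $t\geq 3$ and $k\leq 2t-2$.

The only proof of the general case that we know is the one in \cite{BB}. It is an induction on $t$, supported by four lemmas, in which Tur\'an's Theorem handles the base case and the case of small independence number. The inductive step deletes a maximum independent set $S$, replaces what remains by an optimal union of cliques, and returns the vertices of $S$, at most one to each clique. The equality case is then analyzed separately. That analysis sorts the components of $G-S$ by size, uses minimality to determine the order of the largest $K_{t-1}$-free induced subgraph, and builds a set of exactly $k$ vertices with no $K_t$.

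Our construction is an unrolled form of that inductive step. In particular, the ideas of deleting a maximum independent set and of counting one edge into it from every other vertex are taken from \cite{BB}. The resulting edge count is also familiar from greedy coloring, where it gives the bound $|V(G)|+|E(G)|$ on the chromatic sum (see \cite{TEAMS}). The array is the usual Ferrers diagram of a partition.

The simplification has two sources. First, once all the rows are present, the $(n,k,t)$ property follows from a single application of the pigeonhole principle. Second, where \cite{BB} works with one arbitrary set $S$, we choose $S$ so that the edge count is strict, and no equality case is left to analyze. The choice is made in Lemma \ref{exchange}, which does not involve $k$ or $t$. Its proof is a standard kind of vertex exchange; a related exchange appears in step $(\diamondsuit)$ of the proof in \cite{BB}.

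\section{The Proof}

We write $\alpha(G)$ for the independence number of $G$ and $N(u)$ for the set of neighbors of a vertex $u$. A \emph{maximum} independent set is one of size $\alpha(G)$.

\begin{lemma}\label{exchange}
If some component of $G$ is not complete, then $G$ has a maximum independent set $S$ and a vertex with at least two neighbors in $S$.
\end{lemma}

\begin{proof}
Such a component contains two nonadjacent vertices $u,w$ with a common neighbor $v$. Choose a maximum independent set $S$ containing as many of $u,w$ as possible. If it contains both, then $v$ has two neighbors in $S$. Otherwise, say $u\notin S$. The set $(S\setminus N(u))\cup\{u\}$ is independent, and it contains more of $u,w$ than $S$ does, since $w\notin N(u)$. By the choice of $S$, it is smaller than $S$. Hence $u$ has at least two neighbors in $S$.
\end{proof}

We can now state and prove the main theorem of \cite{BB}, using the terminology introduced there.

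\begin{definition}
An \emph{$(n,k,t,r)$-graph} is an $(n,k,t)$-graph with independence number $r$. It is \emph{minimum} if no $(n,k,t,r)$-graph has fewer edges.
\end{definition}

\begin{theorem}\label{main}
If $G$ is a minimum $(n,k,t,r)$-graph, then every component of $G$ is complete.
\end{theorem}

\begin{proof}
Suppose not, and let $S_1$ be the set given by Lemma \ref{exchange}. For $i=2,3,\dots$, as long as vertices remain, let $S_i$ be a maximum independent set of $G-(S_1\cup\dots\cup S_{i-1})$. Then $r=|S_1|\geq|S_2|\geq\cdots$. Write the vertices in a left-justified array whose $i$th row from the top is $S_i$. Let $G'$ be the graph on $V(G)$ in which two vertices are adjacent exactly when they share a column (see Figure \ref{array}). It is a disjoint union of $r$ cliques, so $\alpha(G')=r$. The following two facts contradict the minimality of $G$.

\smallskip
\emph{$G'$ has fewer edges than $G$.}
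In both graphs the rows are independent, so we may count each edge at its lower end. Let $v\in S_j$ and $i<j$. In $G'$, the vertex $v$ has exactly one neighbor in $S_i$. In $G$ it has at least one, since otherwise it could have been added to $S_i$. Moreover, some vertex has at least two $G$-neighbors in $S_1$. Hence $|E(G')|<|E(G)|$.

\smallskip
\emph{$G'$ is an $(n,k,t)$-graph.}
Let $T$ be the union of the rows $S_i$ with $i<t$. A clique of $G$ meets each row at most once, so $T$ contains no $t$-clique of $G$, and therefore $|T|<k$. Now let $X$ be any set of $k$ vertices. As $|X|>|T|$, some column $C$ satisfies $|X\cap C|>|T\cap C|$. This column is not contained in $T$, so $|T\cap C|=t-1$. Thus $X\cap C$ is a clique of $G'$ with at least $t$ vertices.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[gray!20] (0.4,-0.5) rectangle (5.6,-2.5);
\node at (6.1,-1.5) {$T$};
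\foreach \i/\len in {1/5,2/3,3/3,4/2}{
  \node at (-0.3,-\i) {$S_{\i}$};
  \foreach \j in {1,...,\len}{\fill (\j,-\i) circle (0.1);}
}
\foreach \j/\dep in {1/4,2/4,3/3,4/1,5/1}{
  \draw[rounded corners=5pt] (\j-0.28,-0.68) rectangle (\j+0.28,-\dep-0.32);
}
\end{tikzpicture}
\caption{The rows are independent in $G$, and the columns are the components of $G'$. The shading shows $T$ when $t=3$.}
\label{array}
\end{figure}

Theorem \ref{strong} follows, because a minimum $(n,k,t)$-graph $G$ is in particular a minimum $(n,k,t,\alpha(G))$-graph.

The next example shows why the first row has to be chosen with care.

\begin{example}
The path $abcd$ is a $(4,3,2,2)$-graph with three edges. Starting from the maximum independent set $\{a,d\}$ gives rows of lengths $2,1,1$. Then $G'$ is a triangle with an isolated vertex, and no edge is saved. The set $\{a,c\}$ contains two neighbors of $b$. It gives rows of lengths $2,2$, and $G'$ has only two edges.
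\end{example}

The proof gives slightly more than was stated. The graph $G'$ does not depend on $k$ or $t$, so it inherits all the $(n,k,t)$ properties of $G$ at once. Also, the set $T$ is $(t-1)$-colorable in $G$. So Theorem \ref{main} remains true if we ask only that any $k$ vertices induce a subgraph of chromatic number at least $t$.

\section{Future Directions}

We close with two problems from \cite{BB} that this note does not settle. The first is to minimize the number of $s$-cliques in an $(n,k,t)$-graph. For general $s$, disjoint unions of cliques need not be optimal, as is explained in \cite{BB}. Bodn\'ar and Pikhurko \cite{BP} have since related this problem to the corresponding one of Erd\H{o}s for graphs with bounded independence number.

The second concerns stability.

\begin{question}[\cite{BB}]
Let $G$ be an $(n,k,t,r)$-graph with at most $q$ more edges than a minimum one. Can $V(G)$ be split into at most $r$ parts so that the number of nonadjacent pairs inside parts is bounded independently of $n$?
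\end{question}

Our edge count gives some information here. Building the array with an arbitrary maximum independent set $S$ as its first row shows that
\[
\sum_{v\notin S}\bigl(|N(v)\cap S|-1\bigr)\leq |E(G)|-|E(G')|\leq q .
\]
Thus all but at most $q$ of the vertices outside $S$ have exactly one neighbor in $S$. We do not know whether this can be turned into the desired partition.

\begin{thebibliography}{9}

\bibitem{BB}
S.~Baumann and J.~Briggs,
A proof of the $(n,k,t)$-conjectures,
\emph{Electron. J. Combin.} \textbf{32}(1) (2025), \#P1.22. arXiv:2210.08370.

\bibitem{BP}
L.~Bodn\'ar and O.~Pikhurko,
On problems of Erd\H{o}s and Baumann--Briggs on minimising the density of $s$-cliques in graphs with forbidden subgraphs,
arXiv:2602.17412 (2026).

\bibitem{HJM}
D.~Hoffman, P.~Johnson, and J.~McDonald,
Minimum $(n,k,t)$ clique graphs,
\emph{Congr. Numer.} (the conjectures are quoted here from \cite{BB}).

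\bibitem{NJHM}
M.~Noble, P.~Johnson, D.~Hoffman, and J.~McDonald,
Application of an extremal result of Erd\H{o}s and Gallai to the $(n,k,t)$ problem,
\emph{Theory Appl. Graphs} \textbf{4}(2) (2017), Article 1.

\bibitem{TEAMS}
C.~Thomassen, P.~Erd\H{o}s, Y.~Alavi, P.~J.~Malde, and A.~J.~Schwenk,
Tight bounds on the chromatic sum of a connected graph,
\emph{J. Graph Theory} \textbf{13} (1989), 353--357.

\bibitem{Turan}
P.~Tur\'an,
Eine Extremalaufgabe aus der Graphentheorie (in Hungarian),
\emph{Mat. Fiz. Lapok} \textbf{48} (1941), 436--452.

\end{thebibliography}

\end{document}
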